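# The Exact Cost of an Unknown SNR in Analog Transmission over Large Fading Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the transmission of a memoryless analog source, by a single mapping, to receivers whose signal-to-noise ratio (SNR) is unknown at the transmitter. The channel is one use of a large antenna array with Gaussian fading. Equivalently, it is the additive white Gaussian noise (AWGN) channel used with an arbitrary Gaussian random-coding ensemble. For every source of finite variance and every bandwidth expansion $\eta$, we show that an explicit area under the distortion curve cannot exceed the transmitted power. For $\eta>1$, an infinite-dimensional family of purely analog mappings meets this bound with equality. For a Gaussian source, this gives the exact minimum power of every power law $D\le c\,\mathrm{SNR}^{-\rho}$ with $1\le\rho<\eta$. It also determines which gaps to Shannon's limit are possible over a wide range of SNRs. In particular, the least worst-case ratio to Shannon's limit over $1\le \mathrm{SNR}\le e^L$ is $(1+o(1))L^\eta/e$.

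## I. INTRODUCTION

A transmitter that multicasts an analog source must use one mapping for many noise levels. If the source is Gaussian and the bandwidths are matched, uncoded transmission is optimal on the AWGN channel at every SNR [1]. With bandwidth expansion, optimality at one SNR has a cost at the others [2], [3]. The basic problem is to determine which distortion curves a single code can achieve.

Much is known about the slope of these curves. Hybrid digital-analog codes improve gracefully above their design point [3], [4], and layered codes approach the optimum slope [5]. Taherzadeh and Khandani [6] attained the optimum slope with a single-sample mapping. Its gap to Shannon's limit is unbounded, and they needed a family of mappings, indexed by the SNR, to keep the gap bounded.

Beyond the slope, the general results are approximate. Tian, Diggavi and Shamai [7] determined the distortion region within a factor that grows with the number of receivers. For unlimited bandwidth, Köken and Tuncel [8] asked for the least energy that achieves a given curve. They solved the curve of uncoded transmission, while the square-law curve has been treated by non-matching bounds [8]–[10].

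In this paper, we obtain exact answers at finite bandwidth expansion for a large fading array. The achievability results also hold on the AWGN channel. There, the converse applies to Gaussian ensembles, but not to all codes.

Our tools come from high-dimensional inference. Codes based on products of source symbols go back to Sourlas [11], and their Gaussian-field versions were analyzed by the replica method in [12], [13]. Concavity of mutual information in several SNRs is known [14], and was used for tensor models in [15]. The reduction of a random matrix channel to a Gaussian channel was predicted in [16], proved for i.i.d. inputs in [17], [18], and proposed for more general inputs in [19]. A converse needs this reduction for arbitrary inputs. We prove such a version using the adaptive interpolation idea of Barbier and Macris [18].

Section II presents the model and the lower bound. Section III reviews digital schemes and states the reduction. Section IV introduces the mappings and proves their optimality. Section V finds the minimum power of explicit curves, and Section VI treats the gap to Shannon's limit. Section VII gives numerical examples.

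## II. SYSTEM MODEL AND THEORETICAL LIMITS

The source vector $\mathbf x\in\mathbb R^M$ has i.i.d. entries distributed as $X$, with zero mean and unit variance. A code is a measurable map $f:\mathbb R^M\to\mathbb R^K$, with power $\mathrm E\|f(\mathbf x)\|^2$. The received signal is

$$\mathbf y=\mathbf H f(\mathbf x)+\sqrt v\,\mathbf z\in\mathbb R^N, \tag{1}$$

where $\mathbf H$ and $\mathbf z$ have independent standard Gaussian entries. Only the receiver knows $\mathbf H$ and the noise variance $v$. The distortion is

$$D_f(v)=\tfrac1M\,\mathrm E\|\mathbf x-\mathrm E[\mathbf x\mid \mathbf H,\mathbf y]\|^2 .$$

The number $K$ of transmit antennas is finite but otherwise unrestricted.

There is a second reading of (1). The vector $\mathbf Hf(\mathbf x)$ is a random codeword for $N$ uses of the AWGN channel. Its entries are independent copies of a centered Gaussian process indexed by the source, with an arbitrary covariance of finite rank. We call this a *Gaussian ensemble*.

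Fix $\eta>0$. A *profile* is a nondecreasing function $D:(0,\infty)\to[0,1]$. It is *achievable with power $P$* if there is a sequence of codes with $M\to\infty$, $N/M\to\eta$, power at most $P+o(1)$, and $\limsup D_f(v)\le D(v)$ for every $v$. Let $P_{\min}(D)$ be the infimum of these powers.

Logarithms are natural. For a standard Gaussian $Z$, define

$$\mathcal I(r)=2I(X;\sqrt r X+Z),\qquad \psi(d)=\sup_{r\ge0}\,\{\mathcal I(r)-rd\}. \tag{2}$$

The derivative $\mathcal I'$ is the scalar minimum mean-square error (MMSE), which decreases continuously from $1$ to $0$ [20]. Hence $\psi$ is convex, lower semicontinuous and strictly decreasing on $(0,1]$, with $\psi(1)=0$. For a Gaussian source,

$$\psi(d)=d-1-\log d . \tag{3}$$

For any other source, (3) is an upper bound on $\psi$.

**Theorem 1** *For every source, every $\eta>0$ and every profile,*

$$P_{\min}(D)\ \ge\ \mathcal A(D):=\int_0^\infty\Big(e^{\psi(D(v))/\eta}-1\Big)\,dv . \tag{4}$$

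*Proof:* See Appendix C. ∎

## III. DIGITAL SCHEMES AND THE INFORMATION CARRIED BY A MAPPING

If $f$ maps quantization cells to orthogonal vectors of equal norm, then $\mathbf Hf$ is Shannon's random codebook. Thus, for a Gaussian source and a known $v$, the optimum distortion is $(1+P/v)^{-\eta}$, as on the AWGN channel. A tree of orthogonal vectors gives a superposition code. Combined with successive refinement, it requires the power [7]

$$P_{\rm sep}(D)=\int_0^\infty\big(D(v)^{-1/\eta}-1\big)\,dv . \tag{5}$$

The bound (4) replaces $D$ in this formula by $De^{1-D}$. We will show that analog mappings recover all of this difference.

To analyze a general mapping, consider two jointly distributed vectors $\mathbf a,\mathbf b$, with $\mathrm E\|\mathbf a\|^2<\infty$ and $\|\mathbf b\|\le1$. They will be the transmitted signal and the normalized source. Introduce the auxiliary observations

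$$A_u=\sqrt{Mu}\,\mathbf a+\mathbf z_1,\qquad U_r=\sqrt{Mr}\,\mathbf b+\mathbf z_2,$$

with independent standard Gaussian noises. With $\mathbf y=\mathbf H\mathbf a+\sqrt v\,\mathbf z$, put

$$W(u,r)=\tfrac2M I(\mathbf a,\mathbf b;A_u,U_r),\qquad J(v,r)=\tfrac2M I(\mathbf a,\mathbf b;\mathbf H,\mathbf y,U_r).$$

The function $W$ is nondecreasing, Lipschitz and jointly concave (Lemma 1 in Appendix A). Therefore it is the minimum of the planes $w+eu+dr$ that lie above it and have $e\ge0$ and $0\le d\le1$. Let $\Lambda(c)=cv-1-\log(cv)$. For $e\ge0$,

$$\log(1+e/v)\le ce+\Lambda(c),\quad\text{with equality at } c=\frac1{v+e}. \tag{6}$$

Consequently,

$$\mathcal TW(v,r):=\min_{c>0}\{W(\eta c,r)+\eta\Lambda(c)\}=\min_{(w,e,d)}\{w+dr+\eta\log(1+e/v)\}, \tag{7}$$

where the second minimum is over these planes.

**Proposition 1** *Fix $B$ and finitely many pairs $(v,r)$. For each $M$, let $(\mathbf a,\mathbf b)$ have any law, in any dimensions, with $\|\mathbf a\|\le B$ and $\|\mathbf b\|\le1$. Let $N/M\to\eta$. There is a discrete function $\theta$ of $(\mathbf a,\mathbf b)$, with entropy $H(\theta)=o(M)$, such that for each of the pairs*

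$$\mathrm E\,\big|J^\theta(v,r)-\mathcal TW^\theta(v,r)\big|\to0 . \tag{8}$$

*The superscript means that the quantity is computed under the conditional law given $\theta$.*

*Proof:* See Appendix B. ∎

The variable $\theta$ is needed because a code may treat different parts of the source space differently.

## IV. JOINT SOURCE-CHANNEL CODES BASED ON TENSOR POWERS

Let $\Phi(q)=\sum_{k\ge1}c_kq^k$, where $c_k\ge0$ and $0<\Phi(1)<\infty$. Put $\varphi(d)=\Phi(1)-\Phi(1-d)$.

**Scheme I:** Split the source into $\ell$ blocks $\mathbf x_i$ of length $m$, so that $M=\ell m$. Let

$$\mathbf b_i=\frac{\mathbf x_i}{\max(\sqrt m,\|\mathbf x_i\|)},\qquad g(\mathbf b)=\big(\sqrt{c_1}\,\mathbf b,\ \sqrt{c_2}\,\mathbf b^{\otimes2},\dots,\sqrt{c_m}\,\mathbf b^{\otimes m}\big),$$

and transmit $f(\mathbf x)=\ell^{-1/2}(g(\mathbf b_1),\dots,g(\mathbf b_\ell))$.

This mapping is continuous and does not depend on the source distribution. It satisfies $\|f\|^2\le\Phi(1)$ for every input. For a fixed $m$, the ratio $K/M$ is constant.

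Let $D_\Phi(v)$ be the largest minimizer over $d\in[0,1]$ of

$$\psi(d)+\eta\log\big(v+\varphi(d)\big). \tag{9}$$

**Theorem 2** *For every source, $D_\Phi$ is a profile achievable with power $\Phi(1)$. If*

$$\inf_{0<d\le1}\ \varphi(d)\,e^{\psi(d)/\eta}=0, \tag{10}$$

*then*

$$P_{\min}(D_\Phi)=\mathcal A(D_\Phi)=\Phi(1). \tag{11}$$

*Condition (10) holds whenever $\eta>1$ and $\Phi'(1)<\infty$.*

*Proof:* Consider the concave function

$$G(v)=\min_d\ e^{\psi(d)/\eta}\big(v+\varphi(d)\big).$$

The number $e^{\psi(D_\Phi(v))/\eta}$ is a supergradient of $G$ at $v$. Hence $D_\Phi$ is nondecreasing. It is also right-continuous, because a limit of minimizers is a minimizer. Its achievability is proved in Appendix D.

Integrating the supergradient gives

$$\mathcal A(D_\Phi)=\lim_{v\to\infty}\big(G(v)-v\big)-G(0+).$$

By (10), $G(0+)=0$. For $d=D_\Phi(v)$, comparison with the choice $d=1$ gives

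$$v\big(e^{\psi(d)/\eta}-1\big)+\varphi(d)\le G(v)-v\le\varphi(1).$$

As $v\to\infty$, this forces $d\to1$, and then $G(v)-v\to\varphi(1)=\Phi(1)$. Theorem 1 now yields (11).

Finally, $\varphi(d)\le\Phi'(1)d$ and $e^{\psi(d)}\le1/d$, which proves the last assertion. ∎

Thus, for $\eta>1$ and any source, every polynomial $\Phi$ gives a Pareto-optimal profile. No code of the same power can improve it on a set of noise levels of positive measure without being worse somewhere else.

## V. THE MINIMUM POWER OF EXPLICIT PROFILES

In Sections V–VII the source is Gaussian, and $\alpha=1/\eta$. We first show how to design $\Phi$ for a prescribed profile.

**Proposition 2** *Let $h\ne0$ be a power series with nonnegative coefficients, convergent on $[0,1)$, such that*

$$P_h=\alpha\int_0^1e^{\alpha\psi(s)}h(1-s)\,ds<\infty .$$

*There is a $\Phi$ satisfying (10), with $\Phi(1)=P_h$, for which the derivative of (9) at $d\in(0,1)$ has the sign of*

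$$\frac{d\,h(1-d)}{1-d}-v. \tag{12}$$

*Proof:* Define

$$\varphi(d)=\alpha\,e^{-\alpha\psi(d)}\int_0^de^{\alpha\psi(s)}h(1-s)\,ds .$$

Then $\varphi(1)=P_h$, and $\varphi(d)e^{\alpha\psi(d)}\to0$ as $d\to0$. Moreover,

$$\eta\,\varphi'(d)=h(1-d)+\frac{1-d}{d}\,\varphi(d). \tag{13}$$

Substituting (13) in the derivative of (9) gives (12). It remains to show that $\Phi(q)=\varphi(1)-\varphi(1-q)$ has nonnegative coefficients.

Define $\Phi_j$ by $\Phi_j(0)=0$ and

$$\Phi_0'=\alpha h,\qquad \Phi_{j+1}'(q)=\alpha q\,\frac{\Phi_j(1)-\Phi_j(q)}{1-q},$$

and let $\varphi_j(d)=\Phi_j(1)-\Phi_j(1-d)$. By induction in the integrated form of (13), $\varphi_0+\dots+\varphi_j\le\varphi$. In particular, all these functions are finite. Each $\Phi_j$ has nonnegative coefficients, because $(1-q^k)/(1-q)$ does.

By monotone convergence, $\tilde\varphi=\sum_j\varphi_j$ also solves (13). Hence $(\varphi-\tilde\varphi)e^{\alpha\psi}$ is constant. This constant lies between $0$ and $\varphi e^{\alpha\psi}$, so it is zero. Therefore $\Phi=\sum_j\Phi_j$. ∎

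**Theorem 3** *Let $V$ be continuous and strictly increasing on $(0,1)$, with $V(0+)=0$. Let $D$ be its inverse, extended by $1$ for $v\ge V(1-)$. If*

$$h(q)=\frac{q\,V(1-q)}{1-q}$$

*is given on $(0,1)$ by a power series with nonnegative coefficients, then*

$$P_{\min}(D)=\int_0^\infty\Big[\big(D(v)\,e^{1-D(v)}\big)^{-1/\eta}-1\Big]dv . \tag{14}$$

*For every $v_0>0$ and every real $\rho\ge1$, this applies to the power law $\min\{1,(v/v_0)^\rho\}$ and to the Shannon curve $(1+v_0/v)^{-\rho}$. For both, the power is finite exactly when $\rho<\eta$.*

*Proof:* By Theorem 1, we may assume that the integral in (14) is finite. Since $h(1-d)=-\psi'(d)V(d)$, Fubini's theorem shows that it equals $P_h$. Expression (12) is $V(d)-v$, so $D_\Phi=D$, and Theorem 2 applies.

Put $\beta=1/\rho\le1$. For the power law, $h(q)=v_0\,q(1-q)^{\beta-1}$, which has nonnegative coefficients. For the Shannon curve, write

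$$(1-q)^{1-\beta}=1-(1-\beta)q-\sum_{k\ge2}p_kq^k,\qquad p_k\ge0 .$$

Then

$$h(q)=\frac{v_0\,q}{(1-q)^{1-\beta}-(1-q)}=\frac{v_0}{\beta-\sum_{k\ge2}p_kq^{k-1}},$$

and a geometric expansion gives nonnegative coefficients. In both cases the integrand of (14) has order $v^{-\rho/\eta}$ at zero and is $O(v^{-2})$ at infinity. ∎

## VI. THE GAP TO SHANNON'S LIMIT OVER A WIDE SNR RANGE

We now ask how closely one code can follow Shannon's limit, which is the question behind [6]. Let $P=1$, and call $D(v)(1+1/v)^\eta$ the *loss* at SNR $1/v$.

**Theorem 4** *Let $\eta>1$, and let $\lambda$ be positive and continuous on $[0,1]$. Suppose that the loss at SNR $e^{sL}$ is required to be at most $L^\eta\lambda(s)$ for all $0\le s\le1$. For all large $L$, some achievable profile meets this requirement if*

$$\int_0^1\big(e\,\lambda(s)\big)^{-1/\eta}\,ds<1, \tag{15}$$

*and none does if the integral exceeds $1$. In particular, the least worst-case loss over $1\le\mathrm{SNR}\le e^L$ is*

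$$(1+o(1))\,\frac{L^\eta}{e}. \tag{16}$$

*Proof:* For necessity, use $\psi(d)\ge-1-\log d$ in (4), and integrate only over $e^{-L}\le v\le1/L$. This gives

$$1\ge\int_{(\log L)/L}^1\big(e\,\lambda(s)\big)^{-\alpha}ds-\frac1L .$$

For sufficiency, let $\mu=(1+\epsilon)\lambda^{-\alpha}$, with $\epsilon>0$ chosen so that $e^{-\alpha}\int_0^1\mu<1$. Extend $\mu$ continuously by constants outside $[0,1]$. The function

$$h(q)=\frac{q}{L\,\Gamma(1-\alpha)}\int_0^{e^{\eta L}}e^{-t(1-q)}\,t^{-\alpha}\,\mu\Big(\frac{\log t}{\eta L}\Big)dt$$

has nonnegative coefficients. Since $(1-s)e^{\alpha s}\le1$,

$$\int_0^1e^{\alpha\psi(s)}(1-s)e^{-ts}ds\le e^{-\alpha}\min\Big\{\Gamma(1-\alpha)\,t^{\alpha-1},\ \frac1{1-\alpha}\Big\}.$$

We use the first bound for $t\ge1$ and the second for $t<1$. The result is $P_h\le e^{-\alpha}\int_0^1\mu+O(1/L)$, which is less than $1$ for large $L$.

Fix $v=e^{-sL}$, and let $d_1=L^\eta\lambda(s)(1+1/v)^{-\eta}$ be the permitted distortion. We may assume $d_1<1$. Then, uniformly in $s$,

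$$v=O(1/L),\qquad d_1e^{\eta L}\to\infty,\qquad \frac{-\log d_1}{\eta L}=s+o(1).$$

The substitution $t=x/d$ and the uniform continuity of $\mu$ give, uniformly for $d_1\le d<1$,

$$\frac{d\,h(1-d)}{1-d}=(1+o(1))\,\frac{d^\alpha}{L}\,\mu\Big(\frac{-\log d}{\eta L}\Big). \tag{17}$$

Let $R=(\max\mu/\min\mu)^\eta$. If $d\le Rd_1$, the last factor in (17) is $\mu(s)+o(1)$. If $d>Rd_1$, then $d^\alpha\min\mu\ge d_1^\alpha\mu(s)$. In either case (17) is at least $(1+\epsilon-o(1))v$.

By Proposition 2, (9) is strictly increasing on $[d_1,1]$. Hence $D_\Phi(v)\le d_1$, and Theorem 2 completes the proof. ∎

For comparison, (5) gives a worst-case loss of $(1+o(1))L^\eta$. So the best joint code improves on separation by exactly a factor $e$, or 4.34 dB, for every $\eta>1$.

All our achievability statements transfer to the AWGN channel. The transmitter sends $\mathbf Hf(\mathbf x)$, using independent draws of $\mathbf H$ on many consecutive source vectors. By the law of large numbers, some fixed list of draws approaches the average power and the average distortions at any finite set of noise levels. The diagonal argument that ends Appendix D then applies.

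## VII. NUMERICAL RESULTS

For the power law with $1\le\rho<\eta$, formula (5) gives $P_{\rm sep}=v_0\rho/(\eta-\rho)$, while (14) becomes

$$P_{\min}=v_0\Big(e^{-1/\eta}\sum_{k\ge0}\frac{\eta^{-k}}{k!\,(k\rho+1-\rho/\eta)}-1\Big).$$

| $\eta$ | $\rho$ | $P_{\rm sep}/v_0$ | $P_{\min}/v_0$ | Power saving |
|---|---|---|---|---|
| 2 | 1 | 1 | 0.450 | 3.5 dB |
| 4 | 2 | 1 | 0.641 | 1.9 dB |
| 4 | 3 | 3 | 2.179 | 1.4 dB |

## VIII. CONCLUSIONS

On a large fading array, robust transmission obeys the area law (4). Under bandwidth expansion, continuous mappings with no digital layer meet it with equality. This gives the exact minimum power of the natural polynomial profiles, and the exact asymptotic cost of an unknown SNR.

Three questions are not settled here. We do not determine $P_{\min}$ for every profile, for instance for staircases. Our codes use the channel once, but their dimensions tend to infinity. Finally, AWGN codes outside the Gaussian ensembles can violate (4), as uncoded transmission does at $\eta=1$. For unrestricted AWGN codes, (16) is therefore proved only as an upper bound.

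## APPENDIX A: THREE LEMMAS

Write $\omega=(\mathbf a,\mathbf b)$. A *side observation* is any further observation of $\omega$ that is generated independently of the Gaussian noises under discussion. The *information density* of an observation $O$ is $\log(dP_{O|\omega}/dP_O)$. Matrix norms are Frobenius norms.

**Lemma 1** *Let $\mathbf a,\mathbf b$ be square integrable. Then $W$ is jointly concave, and $W(u,r)$ is continuous in $\omega\in L^2$. Also,*

$$0\le W(u+\tau,r)-W(u,r)\le\tau\,\mathrm{mmse}(\mathbf a\mid A_u,U_r). \tag{18}$$

*For bounded vectors, $\partial_uW$ equals this MMSE, and $\partial_u^2W=-M\,\mathrm E\|\mathrm{Cov}(\mathbf a\mid A_u,U_r)\|^2$. The same holds for $r$ and $\mathbf b$. Inequality (18) and the derivative formulas remain valid with a side observation.*

*Proof:* Raising $u$ by $\tau$ is equivalent to adding an independent copy of $A_\tau$. Comparing its conditional law with a Gaussian centered at its conditional mean gives (18).

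For bounded vectors, the derivative formulas are the standard ones [14], [20], applied conditionally if there is a side observation. They include $\partial_u\partial_rW=-M\,\mathrm E\|\mathrm{Cov}(\mathbf a,\mathbf b\mid A_u,U_r)\|^2$. Let $\mathbf C$ be the posterior covariance of $\omega$, and let $\mathbf S=\mathrm{diag}(s_1\mathbf I,s_2\mathbf I)$. The second derivative of $W$ in the direction $(s_1,s_2)$ is

$$-M\,\mathrm E\,\mathrm{tr}(\mathbf{CSCS})=-M\,\mathrm E\|\mathbf C^{1/2}\mathbf S\mathbf C^{1/2}\|^2\le0 .$$

Put $[\omega]=u\mathrm E\|\mathbf a\|^2+r\mathrm E\|\mathbf b\|^2$. Split the noise into independent parts with variances $t$ and $1-t$, and observe $\omega$ and $\omega'-\omega$ separately in these two noises. Data processing and (18) give

$$W_{\omega'}\le W_\omega+(1/t-1)[\omega]+[\omega'-\omega]/(1-t).$$

This and the symmetric bound prove continuity, uniformly in the dimensions. Concavity for unbounded vectors follows by truncation. ∎

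For the next two lemmas, assume $\|\mathbf a\|\le B$. For a given observation, let $\hat{\mathbf a}$, $\mathbf C$ and $e$ be the posterior mean, the posterior covariance and the MMSE of $\mathbf a$. Define

$$\kappa=\mathrm E\big|\|\mathbf a-\hat{\mathbf a}\|^2-e\big|+\big(\mathrm E\|\mathbf C\|^2\big)^{1/2}.$$

If $\mathbf a'$ is an independent sample from the posterior, then $\mathrm E\langle\mathbf a-\hat{\mathbf a},\mathbf a'-\hat{\mathbf a}\rangle^2=\mathrm E\|\mathbf C\|^2$. Hence

$$\mathrm E\big|\|\mathbf a-\mathbf a'\|^2-2e\big|\le2\kappa. \tag{19}$$

**Lemma 2** *Let $O_u$ consist of $A_u$ and a fixed side observation, and let $\iota(u)$ be $2/M$ times its information density. If $\mathrm E|\iota-\mathrm E\iota|\le\delta$ at both $u$ and $u+\tau$, then*

$$\kappa(u)\le 9B\sqrt{e(u)-e(u+\tau)}+\frac{3B}{\sqrt{M\tau}}+\frac{2\delta}{\tau}.$$

*Proof:* Realize the observations $A_s$ by one Brownian motion with drift $\mathbf a$, observed up to time $Ms$. Itô's formula for the likelihood ratio (see [21]) gives

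$$\iota(u+\tau)-\iota(u)=\int_u^{u+\tau}\|\mathbf a-\hat{\mathbf a}_s\|^2ds+\xi,$$

where $\xi$ is a stochastic integral with mean zero and variance at most $4B^2\tau/M$. Thus the average of the integrand over $[u,u+\tau]$ is within $2\delta/\tau+2B/\sqrt{M\tau}$ of its mean, in $L^1$.

Put $\Delta=e(u)-e(u+\tau)$. Since $\mathrm E\|\hat{\mathbf a}_s-\hat{\mathbf a}_u\|^2\le\Delta$, the integrand is within $4B\sqrt\Delta$ of its value at $s=u$, in $L^1$. The same holds for the means. This bounds the first term of $\kappa$.

By Lemma 1, some $s\in[u,u+\tau]$ has $\mathrm E\|\mathbf C_s\|^2\le B^2/(M\tau)$. Now

$$\mathbf C_u=\mathrm E[\mathbf C_s\mid O_u]+\mathrm{Cov}(\hat{\mathbf a}_s\mid O_u).$$

The last matrix has trace at most $B^2$ and mean trace at most $\Delta$. So the second term of $\kappa$ is at most $B/\sqrt{M\tau}+B\sqrt\Delta$. ∎

**Lemma 3** *Let $O$ be an observation, and let $y=\langle\mathbf h,\mathbf a\rangle+\sqrt v z$ be the output of one new antenna. Then*

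$$\log(1+e/v)-2I(\omega;y\mid\mathbf h,O)$$

*is nonnegative. For fixed $B$ and $v$, it tends to zero uniformly as $\kappa\to0$.*

*Proof:* Nonnegativity is the Gaussian maximum-entropy bound. Consider any sequence with $\kappa\to0$ and, passing to a subsequence, $e\to e_*$.

Let $p$ be the density of $(y-\langle\mathbf h,\hat{\mathbf a}\rangle)/\sqrt v$ given $(\mathbf h,O)$. Let $\gamma$ be the centered Gaussian density with variance $1+e_*/v$, and put $k(s)=(2\pi(2+s/v))^{-1/2}$. Integration over $\mathbf h$ gives

$$\mathrm E\int(p-\gamma)^2=\mathrm E\,k(\|\mathbf a-\mathbf a'\|^2)-2\,\mathrm E\,k(\|\mathbf a-\hat{\mathbf a}\|^2+e_*)+k(2e_*),$$

which tends to zero by (19).

We have $0\le p\le1$, and $-p\log p$ is continuous and nonnegative on this range. Restricting to bounded intervals and then enlarging them gives

$$\liminf\mathrm E\int(-p\log p)\ge\int(-\gamma\log\gamma).$$

This is the required lower bound on the mutual information. ∎

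## APPENDIX B: PROOF OF PROPOSITION 1

We treat one pair $(v,r)$. For finitely many pairs, use the common refinement of the partitions in Step 1.

Let $O(n,u)$ consist of the first $n$ antennas (rows and outputs), $A_u$ and $U_r$. Let $\iota(n,u)$ be $2/M$ times its information density. Throughout, $n\le N$ and $u\le u_*+1$, where $u_*=1+2\eta/v$.

*Step 1: choice of $\theta$.* Condition on $\omega$. By Jensen's inequality, deleting antenna $j$ changes the information density by at most

$$\tfrac12z_j^2+\tfrac12\,\mathrm E'\big(z_j+\langle\mathbf h_j,\mathbf a-\mathbf a'\rangle/\sqrt v\big)^2 .$$

Here $\mathrm E'$ averages $\mathbf a'$ over the posterior without that antenna, which is independent of $(\mathbf h_j,z_j)$. So this change is bounded in $L^2$. The gradient of the information density in $(\mathbf z_1,\mathbf z_2)$ has squared norm at most $4M(uB^2+r)$. The Efron–Stein and Gaussian Poincaré inequalities therefore give $\mathrm{Var}(\iota\mid\omega)=O(1/M)$.

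The conditional mean $\mathrm E[\iota\mid\omega]$ is $2/M$ times the divergence of $P_{O|\omega}$ from $P_O$. By the chain rule and convexity of divergence, it is bounded and Lipschitz in $(n/M,u)$, uniformly in $\omega$. Let $\theta$ record its values, to precision $\epsilon_M$, on a grid of mesh $\epsilon_M$. If $\epsilon_M\to0$ slowly enough, then $H(\theta)=o(M)$.

The information density under the conditional law satisfies

$$\iota^\theta=\iota-\frac2M\log\frac{P(\theta\mid O)}{P(\theta)},\qquad \mathrm E|\iota^\theta-\iota|\le\frac{4H(\theta)}M . \tag{20}$$

Consequently, $\mathrm E\big|\iota^\theta-\mathrm E[\iota^\theta\mid\theta]\big|\to0$, uniformly in $(n,u)$.

*Step 2: the value of one antenna.* Work conditionally on $\theta$. Let $F(n,u)=\mathrm E[\iota^\theta(n,u)\mid\theta]$ and $e(n,u)=\partial_uF(n,u)$. Define

$$\varepsilon(n,u)=\log\big(1+e(n,u)/v\big)-M\big(F(n+1,u)-F(n,u)\big).$$

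For $0<\tau\le1$, monotonicity gives

$$\int_0^{u_*}\big(e(n,u)-e(n,u+\tau)\big)du\le B^2\tau. \tag{21}$$

Apply Lemma 2, and let $M\to\infty$ and then $\tau\to0$. This shows that $\mathrm E\int_0^{u_*}\kappa\,du\to0$, uniformly in $n$. Since $\varepsilon$ is bounded, Lemma 3 gives

$$\max_{n<N}\ \mathrm E\int_0^{u_*}\varepsilon(n,u)\,du\to0 . \tag{22}$$

*Step 3: exchanging antennas for $A_u$.* Draw $u_N$ uniformly from $[0,\tau]$. For $n=N-1,\dots,0$, set $u_n=u_{n+1}+c_n/M$, where $c_n\in[1/(v+B^2),1/v]$ is chosen below. Write $e_n=e(n,u_{n+1})$. Then

$$M\big(F(n+1,u_{n+1})-F(n,u_n)\big)=\log(1+e_n/v)-c_n\bar e_n-\varepsilon(n,u_{n+1}), \tag{23}$$

for some $\bar e_n$ between $e(n,u_n)$ and $e_n$.

For the lower bound, choose $c_n=1/(v+e_n)$. By (6), the right side of (23) is at least $\Lambda(c_n)-\varepsilon(n,u_{n+1})$. The number $c_n$ is nondecreasing in $u_{n+1}$, so the map $u_{n+1}\mapsto u_n$ does not decrease distances. Hence every $u_n$ has density at most $1/\tau$, and (22) makes the averaged errors vanish.

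Let $\bar c$ be the mean of the $c_n$. Summing (23) and using convexity of $\Lambda$ gives

$$F(N,u_N)\ge W^\theta(\eta\bar c,r)+\eta\Lambda(\bar c)-o(1)\ge\mathcal TW^\theta(v,r)-o(1),$$

where the errors tend to zero in $L^1$.

For the upper bound, let every $c_n$ equal the minimizer $c$ in (7) for $W^\theta$. It lies in the permitted interval because $0\le\partial_uW^\theta\le B^2$. By (6), the right side of (23) is at most $\Lambda(c)+c(e_n-\bar e_n)$. By (21) with step $c/M$, the last term has mean $O(1/(M\tau))$. Summing gives $F(N,u_N)\le\mathcal TW^\theta(v,r)+B^2\tau+o(1)$.

Finally, $0\le F(N,u_N)-J^\theta(v,r)\le B^2\tau$. Letting $\tau\to0$ proves (8). ∎

## APPENDIX C: PROOF OF THEOREM 1

Take codes that achieve $D$ with power $P$. Set $\mathbf a=f(\mathbf x)$ and $\mathbf b=\mathbf x/\max(\sqrt M,\|\mathbf x\|)$. The law of large numbers gives

$$\mathrm E\|\mathbf b-\mathbf x/\sqrt M\|^2\le\mathrm E\big|\|\mathbf x\|^2/M-1\big|\to0 . \tag{24}$$

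Hence $\mathrm{mmse}(\mathbf b\mid\mathbf H,\mathbf y)\le D(v)+o(1)$. Also $W(0,r)\to\mathcal I(r)$, by Lemma 1.

Fix $0=v_0<v_1<\dots<v_k$, numbers $r_1,\dots,r_k\ge0$, a number $r>0$, and $B^2>P$. Apply Proposition 1 to the law conditioned on $\|\mathbf a\|\le B$, at the pairs $(v_j,0)$ and $(v_j,r)$. On the remaining event, which has probability at most $P/B^2+o(1)$, set $\theta=\infty$.

For each value of $\theta$, including $\infty$, (7) gives

$$G(v):=v\,\exp\big(\mathcal TW^\theta(v,r)/\eta\big)=\min_{(w,e,d)}\ (v+e)\exp\big((w+dr)/\eta\big).$$

Let $(w_j,e_j,d_j)$ be a minimizer at $v_j$, and put $G(0)=0$. Using the same plane at $v_{j-1}$ gives

$$G(v_j)-G(v_{j-1})\ge(v_j-v_{j-1})\exp(w_j/\eta).$$

Let $P^\theta=\mathrm E[\|\mathbf a\|^2\mid\theta]$. By (18), the plane $(0,P^\theta,1)$ is admissible. Therefore

$$(v_k+P^\theta)\exp(r/\eta)\ge\sum_j(v_j-v_{j-1})\exp(w_j/\eta). \tag{25}$$

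Since the $j$th plane lies above $W^\theta$,

$$w_j\ge W^\theta(0,r_j)-r_jd_j .$$

The first term has mean at least $W(0,r_j)-2H(\theta)/M=\mathcal I(r_j)-o(1)$.

To bound $d_j$, use the $j$th plane in (7) at $(v_j,0)$. This gives

$$r\,d_j\le\mathcal TW^\theta(v_j,r)-\mathcal TW^\theta(v_j,0).$$

For $\theta\ne\infty$, (8) lets us replace the right side by $J^\theta(v_j,r)-J^\theta(v_j,0)$, with an error of vanishing mean. By (18), this difference is at most $r$ times the conditional MMSE of $\mathbf b$. For $\theta=\infty$, we use $d_j\le1$. Thus

$$\mathrm E\,d_j\le D(v_j)+P/B^2+o(1).$$

Average (25) over $\theta$ and apply Jensen's inequality. Let $M\to\infty$, then $B\to\infty$ and $r\to0$. Taking the supremum over each $r_j$ gives

$$P\ge\sum_j(v_j-v_{j-1})\Big(e^{\psi(D(v_j))/\eta}-1\Big).$$

The integrand of (4) is nonnegative and nonincreasing, so the supremum of these sums is $\mathcal A(D)$. ∎

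## APPENDIX D: ACHIEVABILITY IN THEOREM 2

*Step 1: one block.* Let $W_m$ be the function $W$ for $M=m$, $\mathbf b=\mathbf b_1$ and $\mathbf a=g(\mathbf b_1)$. We claim that, locally uniformly,

$$W_m(u,r)\to W_\Phi(u,r):=\min_{0\le d\le1}\{\psi(d)+u\varphi(d)+rd\}. \tag{26}$$

Formulas of this kind are known for tensor models [15], [18]. We give a proof under our assumptions.

First we show that the normalized information density concentrates. Put $\boldsymbol\xi=\sqrt m(\sqrt u\,\mathbf a,\sqrt r\,\mathbf b)$, which lies in a ball of radius $O(\sqrt m)$. The information density is

$$-\log\mathrm E'\exp\big(-\langle\mathbf z,\boldsymbol\xi-\boldsymbol\xi'\rangle-\tfrac12\|\boldsymbol\xi-\boldsymbol\xi'\|^2\big),$$

where $\boldsymbol\xi'$ is an independent copy of $\boldsymbol\xi$. Its gradient in $\mathbf z$ is $\boldsymbol\xi-\hat{\boldsymbol\xi}$, so its variance given $\boldsymbol\xi$ is $O(m)$. Its mean over $\mathbf z$ has gradient $\boldsymbol\xi-\mathrm E_{\mathbf z}\hat{\boldsymbol\xi}$ in $\boldsymbol\xi$, so this mean is $O(\sqrt m)$-Lipschitz on the ball. The mean is also invariant under permutations of the source samples.

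Two independent source blocks, once sorted, are at distance $o(\sqrt m)$ in probability, because their empirical laws converge in the quadratic Wasserstein distance. Moreover,

$$\langle g(\mathbf b),g(\mathbf b')\rangle=\Phi(\langle\mathbf b,\mathbf b'\rangle)+o(1) \tag{27}$$

uniformly on the unit ball, and $\Phi$ is continuous on $[-1,1]$. Hence the two sorted blocks give vectors $\boldsymbol\xi$ at distance $o(\sqrt m)$ in probability. It follows that $\mathrm E|\iota-\mathrm E\iota|\to0$.

The functions $W_m$ are uniformly Lipschitz. Let $W$ be a subsequential limit, so that $W(0,\cdot)=\mathcal I$. Suppose that $W(u,\cdot)$ has derivative $d$ at some $r>0$. By concavity, $\partial_rW_m(u,r)\to d$.

Apply Lemma 2 to $\mathbf b$, letting $m\to\infty$ and then $\tau\to0$. Differentiability at $r$ makes its first term vanish, so $\kappa\to0$. By (19) and $\|\mathbf b\|\to1$, two posterior samples satisfy $\langle\mathbf b,\mathbf b'\rangle\to1-d$ in probability. By (27),

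$$\partial_uW_m(u,r)=\tfrac12\,\mathrm E\|g(\mathbf b)-g(\mathbf b')\|^2\to\varphi(d).$$

Passing to the limit in the tangent-plane inequality gives, for all $u',r'\ge0$,

$$W(u',r')\le W(u,r)+\varphi(d)(u'-u)+d(r'-r). \tag{28}$$

At $u=0$, every $d\in(0,1)$ occurs as $\mathcal I'(r)$, and then $\mathcal I(r)-rd=\psi(d)$. So (28) gives $W\le W_\Phi$. For general $u$, set $u'=0$ in (28) and maximize over $r'$. This gives $W(u,r)\ge W_\Phi(u,r)$ for almost every $r$, and hence for all $r$. This proves (26).

*Step 2: many blocks.* Assume for now that $c_1>0$. Fix $v$, $r>0$, $m$ and $0<\eta'<\eta$. Take $\mathbf a=f(\mathbf x)$ and $\mathbf b=\ell^{-1/2}(\mathbf b_1,\dots,\mathbf b_\ell)$, and let $\ell\to\infty$.

Here $W=W_m$, and the information density of $(A_u,U_r)$ is a sum of $\ell$ i.i.d. integrable terms. By the law of large numbers and (20), $\mathrm E|W^\theta-W_m|\to0$ for any $\theta$ with $H(\theta)=o(M)$. The Lipschitz bound makes this convergence locally uniform.

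Apply Proposition 1 with $N'=\lfloor\eta'M\rfloor$ antennas, and let $\mathcal T'$ be (7) with $\eta'$ in place of $\eta$. Since $|J-\mathrm EJ^\theta|\le2H(\theta)/M$, we get $J\to\mathcal T'W_m$ at $(v,0)$ and $(v,r)$.

Let $d(n,r)$ be the MMSE of $\mathbf b$ given $n$ antennas and $U_r$. By concavity,

$$d(N',r)\le\frac{J(v,r)-J(v,0)}{r}.$$

By (26) and (6),

$$\mathcal T'W_m(v,r)\to\min_d\{\psi(d)+rd+\eta'\log(1+\varphi(d)/v)\}.$$

Therefore

$$\limsup_{m\to\infty}\ \limsup_{\ell\to\infty}\ d(N',r)\le d', \tag{29}$$

where $d'$ is any minimizer of (9) with $\eta'$ in place of $\eta$.

*Step 3: removing $U_r$.* Let $O_n$ denote the first $n$ antennas. Since $I(U_r;\mathbf b)\le Mr/2$, the chain rule gives an $n\in[N',N)$ with

$$I(U_r;y_{n+1}\mid\mathbf h_{n+1},O_n)\le\frac{Mr}{2(N-N')}. \tag{30}$$

Put $\boldsymbol\Delta=\mathrm E[\mathbf a\mid O_n,U_r]-\mathrm E[\mathbf a\mid O_n]$. Revealing $U_r$ changes the conditional mean of $y_{n+1}$ by $\langle\mathbf h_{n+1},\boldsymbol\Delta\rangle$. For two densities $p,q$, the Cauchy–Schwarz inequality and $\int(\sqrt p-\sqrt q)^2\le D_{\rm KL}(p\|q)$ give

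$$\Big(\int y\,(p-q)\Big)^2\le2\,D_{\rm KL}(p\|q)\int y^2(p+q).$$

Take square roots, average, and use (30) together with $\mathrm E\,y_{n+1}^2\le\Phi(1)+v$. This yields $\mathrm E\|\boldsymbol\Delta\|=O(\sqrt r)$.

The vector $\mathbf a$ contains $\sqrt{c_1}\,\mathbf b$ as a subvector, and $\|\mathbf b\|\le1$. Hence

$$d(n,0)-d(n,r)\le\frac{2\,\mathrm E\|\boldsymbol\Delta\|}{\sqrt{c_1}}.$$

Since the MMSE decreases with the number of antennas,

$$d(N,0)\le d(N',r)+C\sqrt r \tag{31}$$

for large $\ell$, where $C$ does not depend on $m$, $\ell$ or $r$.

Combine (29), (31) and (24), the last applied to each block, and let $r\to0$. We obtain $\limsup_m\limsup_\ell D_f(v)\le d'$.

*Step 4: conclusion.* For a general $\Phi$, apply Steps 1–3 to $\Phi(q)+\epsilon q$. As $\epsilon\to0$ and $\eta'\to\eta$, the second term of (9) converges uniformly in $d$. So every limit point of $d'$ minimizes (9), and is at most $D_\Phi(v)$.

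A diagonal choice of the parameters gives one sequence of codes, with power at most $\Phi(1)+o(1)$, such that $\limsup D_f(v)\le D_\Phi(v)$ for all rational $v$. Each $D_f$ is nondecreasing and $D_\Phi$ is right-continuous, so the same holds for every $v>0$. ∎
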